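\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\me}[3]{\langle #1|#2|#3\rangle}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\E}{{\rm E}}

\begin{document}

\begin{center}
{\large\bf A Self-calibrating Determination of $2\beta$}\\
{\large\bf from Penguin-free $B_d$ Decays}

\vspace{0.3cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The tree-level decays $B_d\to D+X$ measure the mixing phase $2\beta$ without penguin pollution. In their multibody form, such as $B_d\to(K_S\pi^+\pi^-)_D\,\pi^+\pi^-$, the existing model-independent method takes the strong phases of the $D$ decay from a charm factory, and neglects $D^0$-$\bar D^0$ mixing and the $b\to u$ amplitude. We show that a cross ratio of four weighted event counts gives $\tan^2(2\beta)$ with no value of any strong phase as input. This observable has three further properties: (a) the tagging dilution, the decay-time response and $CP$-conserving charm mixing cancel exactly; (b) the $b\to u$ amplitude, of relative size $r$, cancels at first order, and the remainder obeys an explicit bound whose order $r^2$ cannot be improved by any analysis with generic fixed bins; and (c) its statistical error is known in closed form, and in an isotropic example with weak tagging it lies within $3\%$ of the Cram\'er--Rao limit for completely known amplitudes. We also bound the effect of $CP$ violation in the kaon system. The results assume a factorized and $CP$-symmetric phase-space acceptance, and they allow for new physics in $B^0_d$-$\bar B^0_d$ mixing.
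\end{abstract}

\newpage

%===========================================================
\section{Introduction}

One of the sharpest tests of the Kobayashi--Maskawa (KM) mechanism \cite{KM} is provided by the angle
\begin{equation}
\beta\equiv\arg\left(-\frac{V_{cd}V_{cb}^*}{V_{td}V_{tb}^*}\right).
\end{equation}
The decay $B_d\to\psi K_S$ \cite{Sanda} and related modes now give $\sin(2\beta)=0.710\pm0.011$, as quoted in Ref.~\cite{Li}. At this precision their penguin amplitudes begin to matter. A reference value of $\beta$ is therefore needed from decays which have no penguin amplitude, and it should rest on as little outside information as possible.

The natural candidates are the transitions $b\to c\bar ud$. Following Dunietz and Snyder \cite{DS}, Xing \cite{Xing} discussed $B_d\to(f_{CP})_D+(\pi^0,\rho^0,a_1^0)$ as one of three alternatives to $B_d\to\psi K_S$. Their asymmetries equal $\pm\sin(2\beta)$ if one neglects $D^0$-$\bar D^0$ mixing and the $b\to u\bar cd$ amplitude, whose expected relative size is
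\begin{equation}
r\sim\left|\frac{V_{ub}V_{cd}}{V_{cb}V_{ud}}\right|\approx0.02\,.
\end{equation}
Fleischer \cite{Fleischer} showed that combining $CP$-even and $CP$-odd $D$ decays reduces the $b\to u$ error in these two-body modes to $O(r^2)$. His method yields the sine of the phase, and it requires the absolute size of an asymmetry, hence a calibrated flavor tag.

Multibody decays of the $D$ meson \cite{BGK,Exp} or of the $B_d$ meson \cite{Charles,LG} give access to $\cos(2\beta)$ as well, at the price of strong phases which vary over a Dalitz plot. The most complete model-independent treatment is that of Bondar, Kuzmin and Vorobyev (BKV) \cite{BKV} for
\begin{equation}
B_d\to D\,\pi^+\pi^-\,,\qquad D\to K_S\,\pi^+\pi^-\,,
\label{chain}
\end{equation}
a chain which can be reconstructed from charged tracks alone. Its binning has recently been optimized by Li {\it et al.} \cite{Li}. In both papers the hadronic parameters of the $B_d$ decay are fitted, whereas those of the $D$ decay are taken from correlated $D^0\bar D^0$ pairs. BKV quote an uncertainty of about $1.1^\circ$ in $\beta$ from this input, which has since been measured more precisely \cite{BESIII}. They also write down the rates with the $b\to u$ amplitude and with charm mixing, and estimate in a model that neglecting these effects shifts $\beta$ by about $0.2^\circ$.

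In this paper we show that the charm-factory input can be dispensed with, and that the leading biases can be removed at the same time. Our observable is the cross ratio
\begin{equation}
{\cal R}\equiv-\frac{M_{++}\,M_{--}}{M_{+-}\,M_{-+}}\,,
\label{R}
\end{equation}
where the $M$'s are sums over tagged events with weights that are $CP$-even or $CP$-odd on each of the two Dalitz plots. We shall find ${\cal R}=\tan^2(2\beta)$, up to small corrections which we bound.

Several ingredients come from studies of other angles. The possibility of fitting the $D$-decay phases from $B$ data was noted in Refs.~\cite{AS,GGSZ,GP}, and the absorption of charm mixing into fitted parameters in Ref.~\cite{GSZ}. Weighted sums in place of bins were used in Ref.~\cite{Poluektov}. Closest in spirit is the work of Backus {\it et al.} \cite{Backus}, who obtain $\cot^2\gamma$ from a double ratio of symmetric and antisymmetric $B^\pm\to DK^\pm$ distributions, after subtracting terms that depend on the amplitude ratio $r_B$. The pattern of sines and cosines on which we rely is visible in Eq.~(3.7b) of BKV. To our knowledge, the elimination of all strong phases and dilutions from $2\beta$ is new, as are the error bounds given below.

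Section 2 sets up the weighted rates, and section 3 derives the relation between ${\cal R}$ and $\beta$. Section 4 deals with the $b\to u$ amplitude and with $CP$ violation in the $D$ decay chain. The statistical error is calculated in section 5, and section 6 contains some concluding remarks. Throughout we write the $B^0_d$-$\bar B^0_d$ mixing parameter as
\begin{equation}
q/p=|q/p|\,e^{-i\phi}
\end{equation}
in the standard phase convention, and leave $\phi$ arbitrary. In the standard model $\phi=2\beta$, apart from per-mille terms in the mixing amplitude which are common to all decay modes.

%===========================================================
\section{Weighted rates of $B_d\to(Y)_D+X$}

Let $X$ be a neutral nonstrange system, and let $Y$ be the final state of the $D$ meson. Each may run over any set of channels which is closed under $CP$. We denote by $x$ the channel and kinematics of $B_d\to DX$, and by $y$ the channel, kinematics and proper time of $D\to Y$. Amplitudes are regarded as vectors in the spaces of square-integrable functions of $x$ or $y$.

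On either space $CP$ acts as a unitary operator $J$ with $J^2=1$, so that $J^\dagger=J$. For both steps of (\ref{chain}), $J$ reflects the Dalitz plot by interchanging $\pi^+$ and $\pi^-$. For $X=\pi^0$ or $Y=K^+K^-$ it is just a sign.

The transitions $b\to c\bar ud$ and $b\to u\bar cd$ each carry a single KM factor. With $\gamma$ denoting their relative weak phase, we have
\begin{equation}
\begin{aligned}
A(B^0_d\to\bar D^0X)&=a\,, &\qquad A(B^0_d\to D^0X)&=e^{i\gamma}\,b\,,\\
A(\bar B^0_d\to D^0X)&=\bar a\,, & A(\bar B^0_d\to\bar D^0X)&=e^{-i\gamma}\,\bar b\,,
\end{aligned}
\end{equation}
where $\bar a=Ja$ and $\bar b=Jb$. The functions $a(x)$ and $b(x)$ are unknown. So are the amplitudes $d(y)$ and $\bar d(y)$ for a meson produced as $D^0$ or $\bar D^0$ to decay at $y$. If $CP$ is conserved in the evolution and decay of the $D$ meson, then
\begin{equation}
\bar d=Jd\,.
\label{CPD}
\end{equation}
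Since $y$ includes the proper time, (\ref{CPD}) holds for any mass and width differences in the $D^0$-$\bar D^0$ system. The amplitudes of the whole chain for $B^0_d$ and $\bar B^0_d$ are
\begin{equation}
\Psi=a\,\bar d+e^{i\gamma}\,b\,d\,,\qquad
\bar\Psi=\bar a\,d+e^{-i\gamma}\,\bar b\,\bar d\,.
\label{Psi}
\end{equation}

We give each event a real weight $w\,f(y)\,g(x)$, where $w$ depends on the flavor tag and on the measured $B_d$ decay time. We assume that the detector response factorizes in the same way, and that its $x$ and $y$ parts are $CP$-symmetric. Any departure from this must be corrected beforehand. The response is otherwise arbitrary. From now on $f$ and $g$ stand for the weights folded with efficiency and resolution, an operation which preserves their $CP$ parity.

Let $\alpha|B^0_d\rangle+\bar\alpha|\bar B^0_d\rangle$ be the state of the $B_d$ meson when it decays. Summing over tags and times with the weight $w$, we define
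\begin{equation}
P=\sum w\,|\alpha|^2\,,\qquad \bar P=\sum w\,|\bar\alpha|^2\,,\qquad
\frac i2\,\Lambda\,e^{-i\phi}=\sum w\,\alpha^*\bar\alpha\,.
\end{equation}
These three numbers contain all effects of production, tagging and time measurement. We choose $w$, two functions $f_\pm(y)$ and two functions $g_\pm(x)$ subject to the following conditions.

(A) The weights have definite parities: $Jf_\pm J=\pm f_\pm$ and $Jg_\pm J=\pm g_\pm$.

(B) The weights $f_\pm$ average to zero for a $D$ meson of definite flavor:
\begin{equation}
\me{d}{f_\pm}{d}=\me{\bar d}{f_\pm}{\bar d}=0\,.
\end{equation}
This involves no phases. It can be imposed with a flavor-tagged charm sample of the same acceptance. When (\ref{CPD}) holds it is one linear condition on each weight. One then subtracts a constant from a trial $f_+$, and a multiple of a second odd function from a trial $f_-$.

(C) The number $\Lambda$ is real and nonzero.

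To see what (C) demands, take a tag which selects initial $B^0_d$ and $\bar B^0_d$ mesons with unknown probabilities $\varrho$ and $\bar\varrho$. The usual time evolution, with $\Delta\Gamma=\Gamma_L-\Gamma_H$, gives
\begin{equation}
\begin{aligned}
\alpha^*\bar\alpha=\frac{e^{-i\phi}e^{-\Gamma t}}{2}\Big[\;&i\left(\varrho\,|q/p|-\bar\varrho\,|p/q|\right)\sin(\Delta m\,t)\\
&-\left(\varrho\,|q/p|+\bar\varrho\,|p/q|\right)\sinh(\Delta\Gamma\,t/2)\Big]\,.
\end{aligned}
\label{evol}
\end{equation}
For $\Delta\Gamma=0$, therefore, $\Lambda$ is real for every weight, mistag rate, production asymmetry, time acceptance and time resolution. For $\Delta\Gamma\neq0$ it is real if $w$ averages the last term to zero. A weight which is odd in the tag does so up to small tagging and production asymmetries, and these are further multiplied by $\Delta\Gamma/\Delta m\sim5\times10^{-3}$. Any phase left in $\Lambda$ is simply subtracted from $\phi$ in all that follows.

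On the $\Upsilon(4S)$ resonance, a hadronic tag may prepare a coherent mixture of the two flavors \cite{Long}. For $\Delta\Gamma=0$ and $|q/p|=1$, however, the unwanted part $\re(e^{i\phi}\alpha^*\bar\alpha)$ is half the difference between the populations of the two mass eigenstates. It is thus proportional to $e^{-\Gamma|t|}$ for any initial state. A weight whose folded form is odd in the time difference $t$ removes it, and $\Lambda$ is again real.

The expected sum of the weights follows by inserting (\ref{Psi}) into $|\alpha\Psi+\bar\alpha\bar\Psi|^2$. For real $\Lambda$ and arbitrary $f$ and $g$ we obtain
\begin{equation}
M(f,g)=T\,\me{\bar d}{f}{\bar d}+\bar T\,\me{d}{f}{d}
+2\,\re\!\left[W\me{\bar d}{f}{d}\right],
\label{master}
\end{equation}
where
\begin{equation}
\begin{aligned}
T&=P\me{a}{g}{a}+\bar P\me{\bar b}{g}{\bar b}
-\Lambda\,\im\!\left[e^{-i(\phi+\gamma)}\me{a}{g}{\bar b}\right],\\
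\bar T&=P\me{b}{g}{b}+\bar P\me{\bar a}{g}{\bar a}
-\Lambda\,\im\!\left[e^{-i(\phi+\gamma)}\me{b}{g}{\bar a}\right],\\
W&=\frac{i\Lambda}{2}\left[e^{-i\phi}\me{a}{g}{\bar a}-e^{i(\phi+2\gamma)}\me{\bar b}{g}{b}\right]
+e^{i\gamma}\left[P\me{a}{g}{b}+\bar P\me{\bar b}{g}{\bar a}\right].
\end{aligned}
\label{TW}
\end{equation}
No expansion has been made here. The four observables in (\ref{R}) are $M_{\tau\sigma}\equiv M(f_\tau,g_\sigma)$ with $\tau,\sigma=\pm$. Condition (B) removes $T$ and $\bar T$ from all of them.

%===========================================================
\section{Determination of $\tan^2(2\beta)$ from the cross ratio}

In this section we set $b=0$ and assume (\ref{CPD}). Condition (A) gives $(Jf_\pm)^\dagger=f_\pm J=\pm Jf_\pm$. Hence $\me{\bar d}{f_\pm}{d}=\me{d}{Jf_\pm}{d}$ is real for the upper sign and imaginary for the lower one. The same argument applies to $g_\pm$, so we may write
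\begin{equation}
\begin{aligned}
\me{\bar d}{f_+}{d}&=C\,,&\qquad \me{\bar d}{f_-}{d}&=iS\,,\\
\me{a}{g_+}{\bar a}&=c\,,& \me{a}{g_-}{\bar a}&=is\,,
\end{aligned}
\label{CScs}
\end{equation}
with four unknown real constants. We require the weights to be such that none of these vanishes. Equations (\ref{master}) and (\ref{TW}) then reduce to
\begin{equation}
\begin{aligned}
M_{++}&=+\Lambda\,C\,c\,\sin\phi\,,&\qquad M_{+-}&=-\Lambda\,C\,s\,\cos\phi\,,\\
M_{-+}&=-\Lambda\,S\,c\,\cos\phi\,,& M_{--}&=-\Lambda\,S\,s\,\sin\phi\,.
\end{aligned}
\label{four}
\end{equation}
Each unknown constant multiplies a whole row, a whole column or the whole array. All five therefore cancel in the cross ratio, and we arrive at
\begin{equation}
{\cal R}=\tan^2\phi\,.
\label{main}
\end{equation}
{\it This relation is exact for arbitrary amplitudes $a$ and $d$, arbitrary $CP$-conserving charm mixing, and arbitrary weights obeying} (A), (B) {\it and} (C).

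We add three comments.

(1) Amplitude models may be used to design the weights. A wrong model changes the constants in (\ref{CScs}), and with them the statistical error, but it does not affect (\ref{main}). Different choices of weights must give the same ${\cal R}$, which provides a test of the assumptions on the acceptance.

(2) A discrete ambiguity remains. Since $-M_{++}/M_{-+}=(C/S)\tan\phi$, the sign of $CS$ fixes $\phi$ modulo $\pi$. The sign of $\Lambda Cc$ then fixes it modulo $2\pi$. Rough knowledge of the amplitudes is enough for these signs. Some such information is indispensable in any method, because all rates are unchanged under $a\to a^*$, $d\to d^*$, $\phi\to\pi-\phi$.

(3) No odd weight exists on a channel where $J$ is a sign. The modes $(f_{CP})_D+\pi^0$ alone give only $M_{++}$, and this is why their dilution has to be calibrated. They can nevertheless be included here. The channels $X=\pi^0,\eta,\omega$ contribute to $c$, and $Y=K^+K^-,K_S\pi^0$ contribute to $C$, provided the acceptance still factorizes.

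%===========================================================
\section{Probing $2\beta$ in the presence of subleading amplitudes}

Now let $b$ be arbitrary, and drop (\ref{CPD}). The second line of (\ref{CScs}) is unchanged, while the first becomes
\begin{equation}
\me{\bar d}{f_+}{d}=C\,e^{i\chi_+}\,,\qquad \me{\bar d}{f_-}{d}=iS\,e^{i\chi_-}\,,
\end{equation}
with $C$ and $S$ real and $|\chi_\pm|\le\pi/2$. The two phases $\chi_\pm$ describe all $CP$ violation after the $B_d$ decay. For each weight $g_\sigma$ we define $\epsilon_\sigma$ by
\begin{equation}
W=\frac{i\Lambda}{2}\,e^{-i\phi}\,\me{a}{g_\sigma}{\bar a}\,(1+\epsilon_\sigma)\,.
\end{equation}
To bound it, we introduce the norm $\|a\|_\sigma^2=\int|g_\sigma|\,|a|^2\,dx$ and the ratios
\begin{equation}
r_\sigma=\frac{\|b\|_\sigma}{\|a\|_\sigma}\,,\qquad
\kappa_\sigma=\frac{|\me{a}{g_\sigma}{\bar a}|}{\|a\|^2_\sigma}\,,\qquad
\ell=\frac{|P|+|\bar P|}{|\Lambda|}\,.
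\end{equation}
Here $r_\sigma$ is the relative size of the $b\to u$ amplitude, and $\kappa_\sigma\le1$ is a coherence factor. The number $\ell$ measures how far $w$ fails to isolate the $\sin(\Delta m\,t)$ term. For the tags considered in (\ref{evol}), $|\alpha|^2$ and $|\bar\alpha|^2$ contain only $\cos(\Delta m\,t)$ and $\cosh(\Delta\Gamma t/2)$, so $\ell=0$ whenever $w$ is orthogonal to these terms. On the $\Upsilon(4S)$ any weight odd in $t$ has this property. Tag-side interference adds to $\ell$ a term of the order of the suppressed amplitude ratio in the tagging decay.

Because $|g_\sigma|$ is even, $\|\bar a\|_\sigma=\|a\|_\sigma$ and $\|\bar b\|_\sigma=\|b\|_\sigma$. The Cauchy--Schwarz inequality bounds $|\me{\bar b}{g_\sigma}{b}|$ by $r_\sigma^2\|a\|_\sigma^2$, and each of the last two matrix elements in $W$ by $r_\sigma\|a\|^2_\sigma$. Thus
\begin{equation}
|\epsilon_\sigma|\le e_\sigma\equiv\frac{r_\sigma^2+2\,\ell\,r_\sigma}{\kappa_\sigma}\,.
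\end{equation}
Suppose that $e_\sigma<1$, and put $\delta_\sigma=-\arg(1+\epsilon_\sigma)$, so that $|\delta_\sigma|\le\arcsin e_\sigma$. By (\ref{master}), each $M_{\tau\sigma}$ keeps the form (\ref{four}), except that it is multiplied by $|1+\epsilon_\sigma|$ and $\phi$ is replaced by
\begin{equation}
\phi_{\tau\sigma}=\phi+\delta_\sigma-\chi_\tau\,.
\end{equation}
The moduli cancel in the cross ratio, leaving the exact result
\begin{equation}
{\cal R}=\frac{\sin\phi_{++}\,\sin\phi_{--}}{\cos\phi_{+-}\,\cos\phi_{-+}}\,.
\label{exact}
\end{equation}
Let the four angles lie between $0$ and $\pi/2$, as they do for $\phi\approx45^\circ$ and small corrections. On this interval the sine increases and the cosine decreases. The measured phase $\hat\phi\equiv\arctan\sqrt{\cal R}$ therefore lies between the smallest and the largest $\phi_{\tau\sigma}$. For any reference phase $\chi_0$ we conclude that
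\begin{equation}
\left|\hat\phi-(\phi-\chi_0)\right|\;\le\;
\max_\sigma\,\arcsin\frac{r_\sigma^2+2\,\ell\,r_\sigma}{\kappa_\sigma}
\;+\;\max_\tau|\chi_\tau-\chi_0|\,.
\label{bound}
\end{equation}
{\it For $\ell=0$ the $b\to u$ amplitude thus enters only at second order, whatever the value of $\gamma$ and whatever the strong phases.} In that case $\epsilon_\pm=\mp u_\pm e^{2i(\phi+\gamma)}$, where $u_\sigma=\me{b}{g_\sigma}{\bar b}/\me{a}{g_\sigma}{\bar a}$ is real and $|u_\sigma|\le r_\sigma^2/\kappa_\sigma$. To first order in $u_\pm$ and $\chi_\pm$, (\ref{exact}) gives
\begin{equation}
\hat\phi-\phi=\frac{u_+-u_-}{2}\,\sin2(\phi+\gamma)-\frac{\chi_++\chi_-}{2}\,.
\end{equation}

For orientation, take $r_\sigma=0.02$ and $\kappa_\sigma=0.5$. The first term of (\ref{bound}) then limits the shift of $\beta$ to $0.023^\circ$ for $\ell=0$, and to $0.07^\circ$ for $\ell=0.02$. These inputs are illustrative, but given them the limits hold for the least favorable strong phases.

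Three points complete the discussion.

(1) {\it Condition} (B) {\it need only hold approximately.} The same Cauchy--Schwarz estimates applied to (\ref{TW}) give
\begin{equation}
|T|+|\bar T|\le|\Lambda|\,\|a\|_\sigma^2\left[2r_\sigma+\ell\,(1+r_\sigma^2)\right].
\end{equation}
Suppose that the two averages in (B) are at most $\zeta\,|\me{\bar d}{f_\tau}{d}|$ in modulus. Then $M_{\tau\sigma}$ changes by at most $\zeta\,[2r_\sigma+\ell(1+r_\sigma^2)]/\kappa_\sigma$ times the modulus of its prefactor in (\ref{four}). A percent-level $\zeta$ makes this comparable with the $r^2$ term.

(2) {\it Kaon $CP$ violation gives mainly a common phase.} Consider $Y=K_S\pi^+\pi^-$. Let $k$ and $\bar k$ be the detected $\pi\pi$ states which arise from an initial $K^0$ and $\bar K^0$. They include kaon mixing, regeneration and the decay-time acceptance, which we take to be independent of the Dalitz coordinates. Then
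\begin{equation}
d=A\otimes\bar k+A'\otimes k\,,\qquad \bar d=JA\otimes k+JA'\otimes\bar k\,,
\end{equation}
where $A$ is the favored amplitude and $A'$ comes from doubly Cabibbo-suppressed decay and charm mixing. We have neglected $CP$ violation in the charm transition itself, which in the standard model is a per-mille effect within the small amplitude $A'$. With $K\equiv\langle k|\bar k\rangle=|K|e^{i\chi_K}$ we find
\begin{equation}
\begin{aligned}
\me{\bar d}{f}{d}={}&K\me{A}{Jf}{A}+\langle k|k\rangle\me{A}{Jf}{A'}\\
&+\langle\bar k|\bar k\rangle\me{A'}{Jf}{A}+K^*\me{A'}{Jf}{A'}\,.
\end{aligned}
\end{equation}
Let $\eta$ be the largest deviation from $1$ of $\langle k|k\rangle/K$, $\langle\bar k|\bar k\rangle/K$ and $K^*/K$. It is calculable from kaon data and is a few times $|\epsilon_K|$. If these three ratios were equal to $1$, the right-hand side would be $KZ$ with $Z=\me{A+A'}{Jf}{A+A'}$, and $Z$ is real for $f_+$ and imaginary for $f_-$. Define $r_D=\|A'\|/\|A\|$ and $\kappa_D=|Z|/\|A\|^2$, with norms weighted by $|f_\tau|$. The remainder is at most $\eta\,|K|\,\|A\|^2(2r_D+r_D^2)$ in modulus, and hence
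\begin{equation}
|\chi_\tau-\chi_K|\le\arcsin\frac{\eta\,(2r_D+r_D^2)}{\kappa_D}
\label{kaon}
\end{equation}
whenever the argument is below $1$. For $\eta=0.005$, $r_D=0.05$ and $\kappa_D=0.5$ this amounts to $0.03^\circ$ in $\beta$.

One should thus take $\chi_0=\chi_K$ in (\ref{bound}). For a penguin-free $B_d\to\psi K_S$ amplitude one has $\Psi\propto k$ and $\bar\Psi\propto-\bar k$, so its sine term measures the same combination $\phi-\chi_K$ (see also Ref.~\cite{GKL}). With equal kaon acceptance, $\chi_K$ drops out of the comparison between the two modes.

(3) {\it The order $r^2$ cannot be improved with fixed bins.} Divide the $x$ space into finitely many pairs of distinct mirror bins $\pm j$. Take $\Delta\Gamma=0$, $|q/p|=1$ and the tags of (\ref{evol}), and let $d$, $\bar d$ and $\gamma$ be known exactly. Write $b=r\,b_0$ with $a$ and $b_0$ fixed and $0<r\le1$. Assume that $\sin2(\phi+\gamma)\ne0$, and that $a,\bar a,b_0,\bar b_0$ are linearly independent in each bin, as is generically true. We claim that {\it there is a constant $\xi>0$, independent of $r$, such that every $\phi'$ with $|\phi'-\phi|\le\xi r^2$ reproduces all the binned time-dependent rates exactly, for suitable amplitudes $a'$ and $b'$.}

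To prove this, let $g$ be the indicator function of bin $j$. The matrix elements in (\ref{TW}) are then the entries of the Gram matrix of $a,\bar a,b,\bar b$ in that bin. We keep fixed those which multiply $P$ or $\bar P$. The others are
\begin{equation}
G_1=\me{a}{g}{\bar b}\,,\quad G_2=\me{b}{g}{\bar a}\,,\quad
G_3=\me{a}{g}{\bar a}\,,\quad G_4=\me{\bar b}{g}{b}\,.
\end{equation}
In bin $-j$ they are replaced by $G_2^*$, $G_1^*$, $G_3^*$ and $G_4^*$. By (\ref{TW}), the rates in the two bins depend on $\phi$ and $G\equiv(G_1,\dots,G_4)$ only through
\begin{equation}
\begin{gathered}
\sin(\phi+\gamma)\,\re G_{1,2}\,,\qquad \cos(\phi+\gamma)\,\im G_{1,2}\,,\\
e^{-i\phi}\,\re G_3-e^{i(\phi+2\gamma)}\,\re G_4\,,\qquad
e^{-i\phi}\,\im G_3-e^{i(\phi+2\gamma)}\,\im G_4\,.
\end{gathered}
\end{equation}
These eight real numbers form a real-linear function $L(\phi)G$, and $L(\phi)$ is invertible because $\sin2(\phi+\gamma)\neq0$. For $\phi'$ near $\phi$, the choice $G'=L(\phi')^{-1}L(\phi)G$ gives the same rates, and $G'-G=O(\phi'-\phi)$ uniformly in $r$.

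The Gram matrix of $a,\bar a,b_0,\bar b_0$ thereby changes by $O((\phi'-\phi)/r^2)$. It was positive definite, so it remains so if $\xi$ is small enough. It is therefore the Gram matrix of four new functions on bin $j$. The unbarred ones define $a'$ and $b'/r$ in that bin, and the barred ones define them in bin $-j$ through $J$. Repeating this for each pair of bins proves the claim. In such a binned analysis, even perfect charm-factory data cannot improve on the order of (\ref{bound}) at $\ell=0$.

%===========================================================
\section{Statistical sensitivity to $2\beta$}

Eliminating the strong phases might be expected to cost much statistical power. To examine this we return to the setting of section 3, with $\Delta\Gamma=0$, $|q/p|=1$, perfect resolution and no background. The tag $\nu=\pm1$ is taken to be symmetric, with dilution ${\cal D}$.

We absorb the efficiencies into $a$ and $d$ and normalize both to one. Let $\E$ denote the average over the densities $(|d|^2+|\bar d|^2)/2$ and $(|a|^2+|\bar a|^2)/2$. Define two unit vectors ${\bf m}(y)$ and ${\bf n}(x)$ by
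\begin{equation}
\begin{aligned}
m_1+im_2&=\frac{2\,\bar d^*d}{|d|^2+|\bar d|^2}\,,&\qquad
m_3&=\frac{|d|^2-|\bar d|^2}{|d|^2+|\bar d|^2}\,,\\
n_1+in_2&=\frac{2\,a^*\bar a}{|a|^2+|\bar a|^2}\,,&
n_3&=\frac{|\bar a|^2-|a|^2}{|a|^2+|\bar a|^2}\,.
\end{aligned}
\end{equation}
The first component of each is $CP$-even, and the other two are $CP$-odd. Relative to the above densities and to the untagged time distribution, $N$ tagged events are distributed as
\begin{equation}
\frac N2\left\{1+m_3n_3-\nu{\cal D}\left[(m_3+n_3)\cos(\Delta m\,t)
+\im\!\left(e^{-i\phi}z\right)\sin(\Delta m\,t)\right]\right\},
\label{pdf}
\end{equation}
where $z=(m_1+im_2)(n_1+in_2)$.

We take $w\propto\nu\sin(\Delta m\,t)$ and normalize all weights to unit mean square. Then (\ref{four}) holds with $\Lambda^2=N^2Q$, where $Q={\cal D}^2\langle\sin^2(\Delta m\,t)\rangle$, and with
\begin{equation}
C=\E[m_1f_+]\,,\quad S=\E[m_2f_-]\,,\quad c=\E[n_1g_+]\,,\quad s=\E[n_2g_-]\,.
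\end{equation}
Since $w^2$ does not depend on $\nu$, only the term $1+m_3n_3$ in (\ref{pdf}) contributes to the Poisson covariances. By parity,
\begin{equation}
{\rm Var}\,M_{\tau\sigma}=N\,,\qquad
{\rm Cov}(M_{++},M_{--})={\rm Cov}(M_{+-},M_{-+})=N\rho\,,
\end{equation}
where $\rho=\E[m_3f_+f_-]\,\E[n_3g_+g_-]$. The other covariances vanish.

If $C/S$ were known, each weight $g_\pm$ would give its own estimate of $\phi$:
\begin{equation}
\tan\hat\phi_+=-\frac SC\,\frac{M_{++}}{M_{-+}}\,,\qquad
\tan\hat\phi_-=\frac CS\,\frac{M_{--}}{M_{+-}}\,.
\end{equation}
Linear error propagation gives their variances and covariance for large $N$:
\begin{equation}
\begin{gathered}
V_+=\frac{1}{NQc^2}\left(\frac{\cos^2\phi}{C^2}+\frac{\sin^2\phi}{S^2}\right),\qquad
V_-=\frac{1}{NQs^2}\left(\frac{\cos^2\phi}{S^2}+\frac{\sin^2\phi}{C^2}\right),\\
V_{+-}=-\frac{\rho\,\cos2\phi}{NQ\,CScs}\,.
\end{gathered}
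\end{equation}
As ${\cal R}=\tan\hat\phi_+\tan\hat\phi_-$, our estimate $\hat\phi$ is to first order the plain average of $\hat\phi_+$ and $\hat\phi_-$. Its variance is $(V_++V_-+2V_{+-})/4$. The measured value of $\phi$ is very close to $\pi/4$, and we use this value from here on. Then $V_{+-}=0$ and
\begin{equation}
{\rm Var}\,\hat\phi=\frac{1}{8NQ}\left(\frac1{C^2}+\frac1{S^2}\right)\left(\frac1{c^2}+\frac1{s^2}\right).
\label{var}
\end{equation}
Condition (B) now reads $\E[f_+]=\E[m_3f_-]=0$. By the Cauchy--Schwarz inequality, (\ref{var}) is smallest for
\begin{equation}
f_+\propto m_1-\E[m_1]\,,\quad
f_-\propto m_2-\frac{\E[m_2m_3]}{\E[m_3^2]}\,m_3\,,\quad
g_+\propto n_1\,,\quad g_-\propto n_2\,.
\label{opt}
\end{equation}

Two comparisons are instructive.

(1) Suppose that $C$ and $S$ are supplied without error by a charm factory, while $c$ and $s$ are fitted. The best use of the same four observables is then the weighted average of $\hat\phi_\pm$, with variance $V_+V_-/(V_++V_-)$. Giving up the charm-factory input multiplies the error by
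\begin{equation}
\frac{V_++V_-}{2\sqrt{V_+V_-}}=\frac{c^2+s^2}{2\,|cs|}\,.
\label{loss}
\end{equation}
This factor is independent of the $D$ decay, and it is below $1.07$ for $0.7\le|s/c|\le1.4$.

Table 3 of BKV gives a rough idea of $|s/c|$ for the chain (\ref{chain}). They project an error of $2^\circ$ in $\beta$ for their full binning. For a symmetrized binning, which retains only even functions of $x$, they find $2.5^\circ$ at Belle II and $3^\circ$ at the upgraded LHCb. Identifying the ratio of these errors with $\sqrt{1+s^2/c^2}$ suggests $|s/c|\approx0.75$ to $1.1$, for which (\ref{loss}) is below $1.05$. This is only an indication. Their numbers are rounded results of a likelihood fit, and the reduction of $C$ and $S$ caused by (B) is not included.

(2) Suppose instead that all amplitudes and the dilution are known, and that $\phi$ alone is fitted to the unbinned distribution (\ref{pdf}). At leading order in ${\cal D}^2$, the Fisher information is
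\begin{equation}
I=NQ\;\E\!\left[\frac{\left(\re e^{-i\phi}z\right)^2}{1+m_3n_3}\right]
=\frac{NQ}{2}\;\E\!\left[\frac{(1-m_3^2)(1-n_3^2)}{1+m_3n_3}\right].
\label{fisher}
\end{equation}
The second form uses $\phi=\pi/4$ and the fact that reflecting both Dalitz plots sends $z$ to $z^*$ while leaving $m_3n_3$ fixed. Equations (\ref{var}), (\ref{opt}) and (\ref{fisher}) give the distance from the Cram\'er--Rao limit for any pair of amplitudes.

As a solvable example, let ${\bf m}$ and ${\bf n}$ be uniformly distributed on the sphere, an idealization of Dalitz plots with many overlapping resonances. Then $C^2=S^2=c^2=s^2=1/3$, so that ${\rm Var}\,\hat\phi=9/(2NQ)$. Expanding the denominator in (\ref{fisher}), we get
\begin{equation}
I=\frac{NQ}{2}\sum_{j=0}^{\infty}\left(\frac1{2j+1}-\frac1{2j+3}\right)^2
=\frac{\pi^2-8}{8}\,NQ\,.
\end{equation}
Hence
\begin{equation}
\sqrt{I\;{\rm Var}\,\hat\phi}=\frac34\sqrt{\pi^2-8}\approx1.026\,.
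\end{equation}
In this example, a fit which trusts both amplitudes and the tagging calibration completely would reduce the error by less than $3\%$.

%===========================================================
\section{Concluding remarks}

We have shown that the $B^0_d$-$\bar B^0_d$ mixing phase can be read off from four weighted counts of $B_d\to(Y)_D+X$ events. The cross ratio (\ref{R}) needs no strong-phase values and no absolute tagging calibration. It is exactly insensitive to $CP$-conserving charm mixing, and it is free of the $b\to u$ amplitude at first order. We close with its limitations and its use.

(a) Three kinds of outside information remain. They are the flavor-tagged $D$ distributions used in (B), an approximate knowledge of the time response to keep $\ell$ small, and the signs which resolve the discrete ambiguity. Errors in the first two enter only through products of two small quantities.

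(b) The inequalities (\ref{bound}) and (\ref{kaon}) involve no hadronic model, but their numerical values depend on amplitude ratios and coherence factors for which we have only inserted typical sizes. Likewise, the statistical error for the real amplitudes of (\ref{chain}), and the effects of background and of a non-factorizing or charge-asymmetric acceptance, require a detector study which we have not made.

(c) The method will not rival $B_d\to\psi K_S$ in statistics. Its purpose is to provide a penguin-free value of the same phase, with an error that is not tied to the size of any charm-factory sample. New physics in $B^0_d$-$\bar B^0_d$ mixing would shift both values equally. A difference between them, beyond the corrections discussed in section 4, would reveal the penguin phase of $B_d\to\psi K_S$ or a new weak phase in a decay amplitude.

\begin{thebibliography}{99}
\bibitem{KM} M. Kobayashi and T. Maskawa, Prog. Theor. Phys. {\bf 49} (1973) 652.
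\bibitem{Sanda} A.B. Carter and A.I. Sanda, Phys. Rev. Lett. {\bf 45} (1980) 952; I.I. Bigi and A.I. Sanda, Nucl. Phys. B {\bf 193} (1981) 85.
\bibitem{Li} A. Li, W. Qian, B. Shi, A. Xu and L. Zhang, arXiv:2610.15839.
\bibitem{DS} I. Dunietz and A. Snyder, Phys. Rev. D {\bf 43} (1991) 1593.
\bibitem{Xing} Z.Z. Xing, {\it $CP$-violating signals in the first-round experiments of a $B$-meson factory}, preprint DPNU-97-16 (1997).
\bibitem{Fleischer} R. Fleischer, Nucl. Phys. B {\bf 659} (2003) 321, hep-ph/0301256.
\bibitem{BGK} A. Bondar, T. Gershon and P. Krokovny, Phys. Lett. B {\bf 624} (2005) 1.
\bibitem{Exp} Belle Collaboration, Phys. Rev. D {\bf 94} (2016) 052004; BaBar and Belle Collaborations, Phys. Rev. Lett. {\bf 121} (2018) 261801.
\bibitem{Charles} J. Charles, A. Le Yaouanc, L. Oliver, O. P\`ene and J.C. Raynal, hep-ph/9801363.
\bibitem{LG} T. Latham and T. Gershon, arXiv:0809.0872.
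\bibitem{BKV} A. Bondar, A. Kuzmin and V. Vorobyev, JHEP {\bf 03} (2018) 195, arXiv:1802.00200.
\bibitem{BESIII} BESIII Collaboration, JHEP {\bf 06} (2025) 086, arXiv:2503.22126.
\bibitem{AS} D. Atwood and A. Soni, hep-ph/0206045.
\bibitem{GGSZ} A. Giri, Y. Grossman, A. Soffer and J. Zupan, Phys. Rev. D {\bf 68} (2003) 054018.
\bibitem{GP} T. Gershon and A. Poluektov, arXiv:0910.5437.
\bibitem{GSZ} Y. Grossman, A. Soffer and J. Zupan, Phys. Rev. D {\bf 72} (2005) 031501.
\bibitem{Poluektov} A. Poluektov, Eur. Phys. J. C {\bf 78} (2018) 121.
\bibitem{Backus} J.V. Backus, M. Freytsis, Y. Grossman, S. Schacht and J. Zupan, arXiv:2211.05133.
\bibitem{Long} O. Long, M. Baak, R.N. Cahn and D. Kirkby, hep-ex/0303030.
\bibitem{GKL} Y. Grossman, A.L. Kagan and Z. Ligeti, Phys. Lett. B {\bf 538} (2002) 327.
\end{thebibliography}

\end{document}
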